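\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title[Descartes' rule and an intermediate number of real roots]{Random polynomials with an intermediate number of real roots, via Descartes' rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $\alpha\in(0,1)$, Michelen and O'Rourke found a bounded monotone sequence $(c_k)$ for which the random polynomial $f_n(z)=\sum_{k=0}^n c_k\eps_kz^k$ has on the order of $n^\alpha$ real roots. They obtained the asymptotic mean and variance of this count, a strong law and a central limit theorem. We give a short proof of their theorem under the same hypotheses. After one union bound, the roots are counted deterministically: from below by the intermediate value theorem, and from above by applying Descartes' rule of signs to $(1+z+\dots+z^n)f_n(xz)$ for a single value of $x$ on each half-line. The error term $(\log n)^{1/\alpha}$ in their theorem is reduced to order $(\log\log n)^{1/\alpha}$ at no extra cost.
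\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(c_k)$ be a fixed real sequence, let $(\eps_k)$ be independent and identically distributed (i.i.d.) real random variables, and write $R_n$ for the number of real roots of
\begin{equation}\label{def:fn}
f_n(z)=\sum_{k=0}^n c_k\eps_kz^k .
\end{equation}
The size of $R_n$ is very sensitive to the weights $c_k$. For standard Gaussian $\eps_k$, the following examples are well known.
\begin{itemize}
\item Constant weights give $\E R_n\sim\frac2\pi\log n$, by a theorem of Kac \cite{Kac}.
\item The Weyl weights $c_k=1/\sqrt{k!}$ give $\E R_n\sim\frac2\pi\sqrt n$; see \cite{EK}.
\item For $c_k=\exp(-k^\beta/2)$, Schehr and Majumdar \cite{SM} found that $\E R_n$ has order $\log n$ if $0\le\beta<1$, order $n^{\beta/2}$ if $1<\beta<2$, and order $n$ if $\beta>2$.
\end{itemize}
No exponent in $(0,1/2)$ appears in this list. O.~Nguyen conjectured in 2019 that every exponent in $(0,1)$ is attained by bounded weights that do not depend on $n$, and Michelen and O'Rourke \cite{MO} proved this.

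\begin{theorem}[Michelen--O'Rourke]\label{thm:conjecture}
If the $\eps_k$ are independent standard Gaussians and $0<\alpha<1$, then $\E R_n=n^{\alpha+o(1)}$ for some bounded monotone sequence $(c_k)$.
\end{theorem}

They deduced Theorem \ref{thm:conjecture} from a much more precise result, and the purpose of this note is to give a simpler proof of that result.

We recall their construction. Given $\alpha\in(0,1)$, put $m_{-1}=-1$ and $m_j=2\lfloor j^{1/\alpha}\rfloor$ for $j\ge0$. Split the nonnegative integers into the \emph{blocks} $I_j=\{m_{j-1}+1,\dots,m_j\}$, $j\ge 0$, and let
\begin{equation}\label{def:ck}
c_k=\exp(-2^j)\qquad\text{for }k\in I_j .
\end{equation}
The hypotheses on the coefficients are also those of \cite{MO}. They cover both the Gaussian and the Rademacher distributions.

\begin{assumption}\label{assumption}
The real random variables $(\eps_k)_{k\ge0}$ are i.i.d., and
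\begin{enumerate}[(i)]
\item $p:=\P(\eps_0>0)$ lies strictly between $0$ and $1$;
\item $\E|\eps_0|\le1$;
\item for some $C_0>0$ and every $t\ge0$, we have $\P(|\eps_0|\le t)\le C_0t$.
\end{enumerate}
\end{assumption}

Let $j_\ast$ be the index of the block that contains $n$, so that $j_\ast\sim(n/2)^\alpha$, and let $S_n$ count the sign changes in
\begin{equation}\label{eq:leaders}
\eps_{m_0},\ \eps_{m_1},\ \dots,\ \eps_{m_{j_\ast-1}},\ \eps_n .
\end{equation}
An event depending on $n$ has \emph{overwhelming probability} if its complement has probability $O(n^{-\kappa})$ for each fixed $\kappa>0$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, let $f_n$ be given by \eqref{def:fn} and \eqref{def:ck}, and suppose that Assumption \ref{assumption} holds. Then, with overwhelming probability,
\begin{equation}\label{eq:main}
|R_n-2S_n|\le(15\log\log n)^{1/\alpha}.
\end{equation}
Moreover, with $q=1-p$, as $n\to\infty$ we have
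\[
\E R_n\sim4pq\,(n/2)^\alpha,\qquad \Var R_n\sim16pq(1-3pq)\,(n/2)^\alpha,
\]
the ratio $R_n/(n/2)^\alpha$ tends to $4pq$ almost surely, and $(R_n-\E R_n)/\sqrt{\Var R_n}$ converges in distribution to a standard normal variable.
\end{theorem}

This is \cite[Theorem 1.4]{MO} with explicit constants, except that the bound stated there in place of \eqref{eq:main} is the weaker $C(\log n)^{1/\alpha}$, with $C$ absolute. Theorem \ref{thm:conjecture} is contained in the formula for $\E R_n$. The theorem and our proof are valid whether or not roots are counted with multiplicity.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

As in \cite{MO}, we start from the observation that the terms of degree $m_j$ take turns dominating $f_n(x)$ as $x>0$ grows. This produces about $S_n$ positive roots, and the real task is to show that there are few others. Michelen and O'Rourke do so region by region. They exclude roots on each interval where one term dominates, and on each transition interval between two terms of equal sign. They estimate a derivative to get uniqueness of the root between terms of opposite sign, and they apply Rouch\'e's theorem near the origin. Each step rests on a probabilistic estimate that is uniform over the region in question.

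We replace these four steps by one application of Descartes' rule. The rule is too weak for $f_n$ itself, whose coefficients typically change sign on the order of $n$ times. However, multiplying by $1+z+\dots+z^n$ leaves the positive roots unchanged, and it replaces the coefficients by their initial sums followed by their tail sums. After a suitable rescaling of $z$, all but a few of the initial sums have the same sign, and each tail sum has the sign of the last coefficient of the block in which it starts. Only about $S_n$ sign changes survive. We therefore evaluate terms at finitely many points only, and we never need to examine $f_n$ between them.

The tools are old. Bounding the number of roots by the sign changes of partial sums goes back to Laguerre \cite{Lag}. Bloch and P\'olya \cite{BP} applied Descartes' rule to random polynomials after multiplying by a polynomial without positive roots; see the account in \cite[Section 1]{DNV}, and see \cite{Soze} for a more recent use of the rule in this subject. Our evaluation points are read off the Newton polygon of the weights, a standard device that appears in \cite{KZ} for random polynomials and in \cite{FNS} for deterministic ones. The latter paper also has a general criterion for counting the real roots between two dominant terms, proved by the argument principle, which we do not use. What is new here is only the observation that, for the weights \eqref{def:ck}, partial sums taken at one point already give an essentially sharp count on the whole half-line.

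\subsection{Notation}

Logarithms are natural, and $a\sim b$ means that $a/b\to1$. Implicit constants may depend on $\alpha$ and on the law of $\eps_0$. We say that $n$ is \emph{large} if it exceeds a threshold depending only on $\alpha$. Sign changes in a finite sequence are counted after deleting its zero entries.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Apart from basic facts of analysis and probability, we quote two classical results.
\begin{itemize}
\item \emph{Descartes' rule of signs} (see \cite[\S I]{Lag}). The number of positive roots of a nonzero real polynomial, counted with multiplicity, is at most the number of sign changes in its sequence of coefficients.
\item \emph{The Hoeffding--Robbins theorem} \cite{HR}. If $(X_j)_{j\ge1}$ is a bounded, stationary, $1$-dependent sequence, then $N^{-1/2}\sum_{j=1}^N(X_j-\E X_j)$ converges in distribution to a centered normal variable with variance $\Var X_1+2\Cov(X_1,X_2)$.
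\end{itemize}
Throughout, we set
\[
L=\exp\big((\log n)^2\big),\qquad M=L^3,\qquad J=\lfloor3\log\log n\rfloor .
\]
For large $n$ we have $L>n$ and $1\le J<j_\ast$. For $i\ge1$, let $d_i=m_i-m_{i-1}\ge 2$ and $r_i=\exp(2^{i-1}/d_i)>1$, so that
\begin{equation}\label{eq:ratio}
\frac{c_{m_i}x^{m_i}}{c_{m_{i-1}}x^{m_{i-1}}}=\Big(\frac{x}{r_i}\Big)^{d_i}\qquad\text{for }x>0 .
\end{equation}
Our evaluation points are $x_j=Mr_j$ for $j\ge J$. The first lemma keeps them away from all of the points $r_i$.

\begin{lemma}\label{lem:gap}
Let $n$ be large and $j\ge J$. Then $x_j/r_i\ge M$ for $1\le i\le j$, and $x_j/r_i\le1/M$ for $i>j$. In particular, $x_j<x_{j+1}$.
\end{lemma}

\begin{proof}
Put $s_i=\log r_i=2^{i-1}/d_i$. Since $1/\alpha>1$, we have $d_i\sim\frac2\alpha i^{1/\alpha-1}$ as $i\to\infty$. Hence $s_{i+1}/s_i\to2$, and
\[
s_{i+1}-s_i\sim s_i=2^{(1+o(1))i}.
\]
The sequence $(s_i)$ is thus eventually increasing and tends to infinity, so $s_j=\max_{1\le i\le j}s_i$ once $j$ is large. This gives the first inequality. Next, because $3\log2>2$, for large $n$ we have
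\[
\min_{i\ge J}\,(s_{i+1}-s_i)\ge(\log n)^{3\log2-o(1)}\ge6(\log n)^2=2\log M .
\]
Therefore $r_i\ge M^2r_j=Mx_j$ whenever $i>j$.
\end{proof}

The next two lemmas are deterministic. They apply to any real numbers $\eps_0,\dots,\eps_n$ such that
\begin{equation}\label{eq:good}
1/L\le|\eps_k|\le L\qquad\text{for all }0\le k\le n .
\end{equation}
We first find the signs of certain sums of consecutive terms of $f_n(x_j)$.

\begin{lemma}\label{lem:signs}
Let $n$ be large, assume \eqref{eq:good}, fix $J\le j<j_\ast$, and put $u_k=c_k\eps_kx_j^k$.
\begin{enumerate}[(a)]
\item If $0\le a\le m_j\le b\le n$, then $u_a+\dots+u_b$ has the sign of $\eps_{m_j}$.
\item If $m_j<a\le n$ and $a\in I_i$, then $u_a+\dots+u_n$ has the sign of $\eps_{\min(m_i,n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_k=c_kx_j^k$ for all $k\ge0$, and write $v\prec w$ (or $w\succ v$) if $Mv\le w$. As $c_k$ is constant on blocks and $x_j\ge M$,
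\[
w_k\prec w_{k+1}\qquad\text{whenever $k$ and $k+1$ lie in the same block.}
\]
By \eqref{eq:ratio} and Lemma \ref{lem:gap}, the last entries of the blocks satisfy
\[
w_{m_0}\prec w_{m_1}\prec\dots\prec w_{m_j}\succ w_{m_{j+1}}\succ w_{m_{j+2}}\succ\cdots .
\]
Consequently each sum in the statement contains an index $\ell$ with $w_k\prec w_\ell$ for all of its other indices $k$. In (a) we take $\ell=m_j$. In (b) we take $\ell=m_i$ if $i<j_\ast$, and $\ell=n$ if $i=j_\ast$, in which case the sum lies within one block. Summing over the at most $n$ other indices and using \eqref{eq:good}, we get
\[
\sum_{k\ne\ell}|u_k|\le\frac{nL}{M}\,w_\ell<\frac{w_\ell}{L}\le|u_\ell| .
\]
So the sum is nonzero and has the sign of $\eps_\ell$.
\end{proof}

We can now count the positive roots.

\begin{lemma}\label{lem:count}
Let $n$ be large and assume \eqref{eq:good}. Then $f_n$ has at least $S_n-m_J$ distinct positive roots, and at most $S_n+m_J$ positive roots counted with multiplicity.
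\end{lemma}

\begin{proof}
By Lemma \ref{lem:signs}(a), $f_n(x_j)$ has the sign of $\eps_{m_j}$ for $J\le j<j_\ast$. This accounts for every entry of \eqref{eq:leaders} except the first $J$ and the last. Since the $x_j$ increase, the intermediate value theorem gives at least $S_n-J-1\ge S_n-m_J$ distinct positive roots.

For the upper bound, put $u_k=c_k\eps_kx_J^k$. The polynomial
\[
(1+z+\dots+z^n)\,f_n(x_Jz)=\sum_{b=0}^{n}(u_0+\dots+u_b)\,z^b+\sum_{a=1}^{n}(u_a+\dots+u_n)\,z^{n+a}
\]
has as many positive roots as $f_n$, counted with multiplicity. Apply Lemma \ref{lem:signs} with $j=J$. By part (a), the coefficients of $z^{m_J},\dots,z^{n+m_J}$ all have the sign of $\eps_{m_J}$. By part (b), the later coefficients form consecutive runs, one for each remaining block, with the signs of $\eps_{m_{J+1}},\dots,\eps_{m_{j_\ast-1}},\eps_n$ in this order. Hence the coefficients from degree $m_J$ onward change sign at most $S_n$ times. The $m_J$ coefficients of lower degree add at most $m_J$ changes, and Descartes' rule finishes the proof.
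\end{proof}

It remains to bring in the randomness.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Markov's inequality, Assumption \ref{assumption} and a union bound, \eqref{eq:good} fails with probability at most
\[
\delta_n:=(n+1)(1+C_0)/L=(n+1)(1+C_0)\,n^{-\log n}.
\]
Thus it holds with overwhelming probability. Suppose that it holds and that $n$ is large. Then $f_n(0)\ne0$, and Lemma \ref{lem:count} applies both to $f_n(z)$ and to $f_n(-z)$. Passing to $f_n(-z)$ replaces $\eps_k$ by $(-1)^k\eps_k$. Every $m_j$ is even, so this can alter only the last entry of \eqref{eq:leaders}, and it changes $S_n$ by at most one. Adding the two counts gives
\begin{equation}\label{eq:comparison}
|R_n-2S_n|\le2m_J+1\le5J^{1/\alpha}\le(15\log\log n)^{1/\alpha},
\end{equation}
which is \eqref{eq:main}.

For the limit theorems, let $X_j$ be the indicator of the event $\eps_{m_{j-1}}\eps_{m_j}<0$, and let $T_n=X_1+\dots+X_{j_\ast}$, so that $|S_n-T_n|\le1$. The sequence $(X_j)_{j\ge1}$ is stationary and $1$-dependent. Since $\P(\eps_0=0)=0$, we have $\E X_1=2pq$ and $\E X_1X_2=p^2q+pq^2=pq$. Therefore
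\[
\sigma^2:=\Var X_1+2\Cov(X_1,X_2)=4pq(1-3pq)>0,
\]
while $\E T_n=2pq\,j_\ast$ and $\Var T_n=\sigma^2j_\ast+O(1)$. The strong law of large numbers, applied to even and to odd $j$ separately, gives $T_n/j_\ast\to2pq$ almost surely. By the Hoeffding--Robbins theorem, $(T_n-\E T_n)/(\sigma\sqrt{j_\ast})$ is asymptotically standard normal.

Finally, let $D_n=R_n-2T_n$. We have $|D_n|\le2n$ almost surely and, by \eqref{eq:comparison}, $|D_n|\le2m_J+3$ outside an event of probability at most $\delta_n$ when $n$ is large. Recall that $j_\ast\sim(n/2)^\alpha$. As $\sum_n\delta_n<\infty$, the Borel--Cantelli lemma gives $D_n/j_\ast\to0$ almost surely, which proves the strong law for $R_n$. Also
\[
\E D_n^2\le(2m_J+3)^2+4n^2\delta_n=o(j_\ast).
\]
It follows that $\E R_n\sim4pq\,j_\ast$ and, by the triangle inequality in $L^2$, that $\sqrt{\Var R_n}\sim2\sigma\sqrt{j_\ast}$. The same bound shows that $(D_n-\E D_n)/\sqrt{j_\ast}\to0$ in probability, so the central limit theorem passes from $T_n$ to $R_n$.
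\end{proof}

\begin{remark*}
The proof never locates the point at which the term of degree $n$ takes over, which can be unusually far out when the last block is cut short. For example, if $n=m_{j_\ast-1}+1$, then $c_nx^n$ overtakes $c_{n-1}x^{n-1}$ only at $\log x=2^{j_\ast-1}$. The last estimate of \cite[Lemma 2.2]{MO} (arXiv version) asserts dominance from a value of $\log x$ that is $o(2^{j_\ast})$, so it needs adjusting for such $n$. As the argument above shows, their theorem is unaffected.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{BP}
A.~Bloch and G.~P\'olya.
On the roots of certain algebraic equations.
\emph{Proc. London Math. Soc. (2)}, 33:102--114, 1932.

\bibitem{DNV}
Y.~Do, O.~Nguyen, and V.~Vu.
Roots of random polynomials with coefficients of polynomial growth.
\emph{Ann. Probab.}, 46, 2018. arXiv:1507.04994.

\bibitem{EK}
A.~Edelman and E.~Kostlan.
How many zeros of a random polynomial are real?
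\emph{Bull. Amer. Math. Soc. (N.S.)}, 32:1--37, 1995.

\bibitem{FNS}
J.~Forsg{\aa}rd, D.~Novikov, and B.~Shapiro.
A tropical analog of Descartes' rule of signs.
\emph{Int. Math. Res. Not. IMRN}, 2017. arXiv:1510.03257.

\bibitem{HR}
W.~Hoeffding and H.~Robbins.
The central limit theorem for dependent random variables.
\emph{Duke Math. J.}, 15:773--780, 1948.

\bibitem{KZ}
Z.~Kabluchko and D.~Zaporozhets.
Roots of random polynomials whose coefficients have logarithmic tails.
\emph{Ann. Probab.}, 41, 2013. arXiv:1110.2585.

\bibitem{Kac}
M.~Kac.
On the average number of real roots of a random algebraic equation.
\emph{Bull. Amer. Math. Soc.}, 49:314--320, 1943.

\bibitem{Lag}
E.~Laguerre.
M\'emoire sur la th\'eorie des \'equations num\'eriques.
\emph{J. Math. Pures Appl. (3)}, 9:99--146, 1883.

\bibitem{MO}
M.~Michelen and S.~O'Rourke.
On random polynomials with an intermediate number of real roots.
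arXiv:2310.16966, 2023.

\bibitem{SM}
G.~Schehr and S.~N. Majumdar.
Condensation of the roots of real random polynomials on the real axis.
\emph{J. Stat. Phys.}, 135, 2009. arXiv:0902.1027.

\bibitem{Soze}
K.~S\"oze.
Real zeroes of random polynomials, II: Descartes' rule of signs and anti-concentration on the symmetric group.
\emph{Israel J. Math.}, 220, 2017. arXiv:1601.04858.

\end{thebibliography}

\end{document}
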